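\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{remark}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Reflecting Brownian motion in convex domains and the ``optimal trap'' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it We prove that the Robin function of $\lambda-\Delta$ with Neumann boundary conditions has a positive definite Hessian in every bounded convex domain, for all $\lambda\geq0$ and in all dimensions $n\geq2$. It therefore has a single critical point, which for $\lambda=0$ is the asymptotically best position for a small trap. This settles the convex case of a conjecture of Kolokolnikov and Ward. In the plane, for $\lambda=0$, we find the sharp lower bound for the Hessian. We also obtain a Brunn--Minkowski inequality for the Green energy of reflecting Brownian motion.}
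\end{abstract}

\section{Introduction}

In 2003 Kolokolnikov and Ward \cite{KW} conjectured that the regular part of the Neumann Green function of a simply connected planar domain, convex or not, has exactly one critical point on the diagonal. These critical points are the equilibrium positions of a spike in the Gierer--Meinhardt model. They also govern the placement of a small trap for reflecting Brownian motion; see \cite{KTW}, \cite{CW} and, for recent work on many traps, \cite{GK}. An asymmetric dumbbell studied in \cite{KTW} has two locally optimal trap positions, so the conjecture needs some hypothesis on the shape of the domain. To our knowledge it has remained open for convex domains.

Unless stated otherwise, $D$ is a bounded convex domain in $\R^n$, $n\geq2$, with volume $|D|$ and outward normal $\nn$. No smoothness is assumed. For $\lambda>0$ let $G_\lambda(x,y)$ be the Green function of $\lambda-\Delta$ in $D$ with Neumann boundary conditions. It is the occupation density of reflecting Brownian motion, with generator $\Delta$, killed at rate $\lambda$. For $\lambda=0$ the Neumann Green function is normalized by
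\[
-\Delta_xG_0(x,y)=\delta_y-\frac1{|D|},\qquad \int_DG_0(x,y)\,dx=0 .
\]
Let $\Gamma_\lambda$ be the usual radial fundamental solution of $\lambda-\Delta$ in $\R^n$, with $\Gamma_0(x)=-\frac1{2\pi}\log|x|$ when $n=2$. The function $H_\lambda(x,y)=G_\lambda(x,y)-\Gamma_\lambda(x-y)$ is symmetric and smooth on $D\times D$, and
\[
R_\lambda(p)=H_\lambda(p,p)
\]
is called the \textit{Robin function}. In dimensions two and three, the asymptotic analysis in \cite{KTW}, \cite{CW} gives
\[
|D|\big(\Gamma_0(\varepsilon)+R_0(p)\big)+o(1)
\]
for the mean time that the uniformly started process needs to reach the ball $B(p,\varepsilon)$. The best trap thus sits at a minimum of $R_0$. In \cite{KW}, spikes are driven by $R_\lambda$, where $1/\lambda$ is the diffusivity of the inhibitor.

For Dirichlet conditions the corresponding problem is well understood. Convexity of the Robin function of a convex domain, with the appropriate choice of sign, was proved by Caffarelli and Friedman \cite{CF} in the plane (see also \cite{Gu}) and by Cardaliaguet and Tahraoui \cite{CT} for $n\geq3$. Liang and Wang \cite{LW} have recently treated spectral powers of the Dirichlet Laplacian. For Neumann conditions the results we know concern special domains, such as the symmetric dumbbells of \cite{KW}, \cite{KTW} and the ball, where Pascu and Gageonea \cite{PG} showed that the diagonal of the heat kernel increases along radii. This leaves the following question, whose case $n=2$, $\lambda=0$ is the conjecture of \cite{KW} for convex domains.
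\vskip2mm

\noindent\textbf{Question.} \textit{If $D$ is convex, does $R_\lambda$ have exactly one critical point?}
\vskip2mm

The answer is yes, for every $n\geq2$ and every $\lambda\geq0$.

\begin{thm}\label{main}
Let $D\subset\R^n$, $n\geq2$, be a bounded convex domain and let $\lambda\geq0$. Then the Hessian of $R_\lambda$ is positive definite at every point of $D$. For $\lambda=0$ and every unit vector $e$ we have
\begin{equation}\label{alln}
\partial_e^2R_0\geq\frac1{|D|}\quad\text{in }D.
\end{equation}
If $n=2$, then
\begin{equation}\label{plane}
\partial_e^2R_0\geq\frac3{2|D|}\quad\text{in }D,
\end{equation}
and the constant $3/2$ cannot be increased.
\end{thm}

\begin{corollary}\label{unique}
(Uniqueness of the optimal trap.) Let $D$ and $\lambda$ be as in Theorem \ref{main}. Then $R_\lambda(p)\to+\infty$ as $p\to\partial D$, and $R_\lambda$ has exactly one critical point. This point is a nondegenerate global minimum.
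\end{corollary}

In the plane we use a device from the work of Ba\~nuelos, Pang and Pascu \cite{BPP} on the ``hot--spots'' problem, which builds on \cite{Pa}. It is to transplant a convex planar domain to the disk by a conformal map $f$, so that convexity becomes the growth of $r|f'(re^{i\theta})|$ in $r$. This growth is the only form in which convexity enters the proof of \eqref{plane}. For $\lambda>0$ we remove killing by a reflection, which resembles the reflection of the domain in the killing set in \cite{BPP}. We do this in an auxiliary coordinate, which turns the killing rate $\lambda$ into a frequency.

In \cite{BPP} the transplant leads to a scaling coupling, which gives the sign of a first derivative. We need the sign of a second derivative, and we do not use the coupling. Its place is taken by an identity on the unit circle in the planar case, and by an $L^2$ estimate in the manner of H\"ormander \cite{Ho} and Berndtsson \cite{Be} in general. That estimate also shows that the Green energy of a fixed charge is log-convex under Minkowski addition of domains (Theorem \ref{BM}), which may be useful elsewhere. These tools are developed in the next section, and the main results are proved in Section 3.

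\section{Preliminary Results}

We begin in the plane, with $\lambda=0$. The first two propositions hold for any bounded simply connected Lipschitz domain $D$. Let $U$ be the unit disk, let $f:U\to D$ be a conformal bijection, and put $A=|D|$. Let $\nu$ be the probability measure on $U$ with density $|f'|^2/A$, and set
\[
N(\zeta,\omega)=-\frac1{2\pi}\log\big(|\zeta-\omega|\,|1-\zeta\overline\omega|\big),\qquad
\Phi(\zeta)=-\int_UN(\zeta,\omega)\,d\nu(\omega).
\]
A complex variable formula for $\nabla R_0$ appears already in \cite{KW}. We need the following version.

\begin{proposition}\label{transplant}
There is a constant $c$ such that
\begin{align}
G_0(f(\zeta),f(\omega))&=N(\zeta,\omega)+\Phi(\zeta)+\Phi(\omega)+c,\label{Gdisk}\\
R_0(f(\zeta))&=\frac1{2\pi}\log\frac{|f'(\zeta)|}{1-|\zeta|^2}+2\Phi(\zeta)+c.\label{Rdisk}
\end{align}
\end{proposition}

\begin{proof}
The radial derivative of $N(\cdot,\omega)$ on $\partial U$ equals $-1/2\pi$. Hence, if $\mu\in C_c^\infty(U)$ has integral zero, $\int N(\cdot,\omega)\mu(\omega)\,d\omega$ is a smooth Neumann solution of $-\Delta v=\mu$ in $U$. By the conformal invariance of the Dirichlet integral it differs by a constant from $\int G_0(f(\cdot),f(\omega))\mu(\omega)\,d\omega$. So the mixed derivatives of the symmetric function $G_0(f(\zeta),f(\omega))-N(\zeta,\omega)$ vanish, and this function has the form $k(\zeta)+k(\omega)$. Integrating with respect to $d\nu(\zeta)$ shows that $k-\Phi$ is constant, which gives \eqref{Gdisk}. Adding $\frac1{2\pi}\log|f(\zeta)-f(\omega)|$ and letting $\omega\to\zeta$ gives \eqref{Rdisk}.
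\end{proof}

Suppose that $f=\sum a_j\zeta^j$ is analytic and univalent in a neighborhood of $\overline U$. Then $\Delta\Phi=|f'|^2/A$ in $U$ and $\partial_r\Phi=1/2\pi$ on $\partial U$. Since $A=\pi\sum j|a_j|^2$, it follows that up to an additive constant
\begin{equation}\label{series}
4A\,\Phi(re^{i\theta})=|f(re^{i\theta})|^2-\sum_{j\neq k}\frac{j+k}{|j-k|}\,a_j\overline{a_k}\,r^{|j-k|}e^{i(j-k)\theta}.
\end{equation}
In particular $H_0$ is then smooth on $\overline D\times D$.

\begin{proposition}\label{identity}
Suppose that $f$ is analytic and univalent in a neighborhood of $\overline U$. Fix $p\in D$ and a unit vector $e$, and let $\gamma(\theta)$ be the derivative of $G_0(\cdot,p)$ along the unit tangent to $\partial D$ at $f(e^{i\theta})$. Then
\[
\partial_e^2R_0(p)\geq\frac3{2A}+\int_0^{2\pi}\gamma(\theta)^2\,
\frac{\partial}{\partial r}\log\big(r|f'(re^{i\theta})|\big)\Big|_{r=1}\,d\theta .
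\]
\end{proposition}

\begin{proof}
After a rotation we may assume that $e$ is the direction of the $x$-axis. Write $z=x+iy$ and $z'=x'+iy'$, and put
\[
g(z)=G_0(z,p),\qquad P(z)=\partial_{x'}G_0(z,z')\big|_{z'=p},\qquad W=g_x+P .
\]
Since $\Gamma_0(z-z')$ is translation invariant, $W(z)=(\partial_x+\partial_{x'})H_0(z,z')|_{z'=p}$. Thus $W$ is smooth on $\overline D$, and it is harmonic because $\Delta_zH_0=1/A$. The symmetry of $H_0$ gives $\partial_x^2R_0(p)=2W_x(p)$.

By Green's formula,
\[
W(z')-\frac1A\int_DW=\int_{\partial D}G_0(z,z')\,\partial_\nn W(z)\,ds.
\]
We differentiate in $x'$ at $p$. Since $P=W-g_x$ and $\partial_\nn P=0$, we obtain
\begin{equation}\label{Wx}
W_x(p)=\int_{\partial D}P\,\partial_\nn W\,ds=\int_D|\nabla W|^2-\int_{\partial D}g_x\,\partial_\nn g_x\,ds .
\end{equation}
Orient $\partial D$ counterclockwise. As $\Delta g=1/A$ near $\partial D$,
\begin{equation}\label{conj}
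\partial_\nn W\,ds=\partial_\nn g_x\,ds=g_{xx}\,dy-g_{xy}\,dx=\frac{dy}A-dg_y .
\end{equation}
The Neumann condition says that $g_x\,dy=g_y\,dx$ along $\partial D$. Put
\[
B=\oint g_x\,dy=\oint g_y\,dx .
\]
By \eqref{conj},
\[
\int_DW_x=\int_{\partial D}x\,\partial_\nn W\,ds=1+\oint g_y\,dx=1+B,
\]
and therefore
\begin{equation}\label{CS}
\int_D|\nabla W|^2\geq\frac{(1+B)^2}A .
\end{equation}

It remains to compute $\oint g_x\,dg_y$. Let $\chi(\theta)=\arg\big(e^{i\theta}f'(e^{i\theta})\big)$ be the angle of the outward normal. On the boundary $g_x+ig_y=i\gamma e^{i\chi}$, so
\[
\oint g_x\,dg_y=\frac12\oint(g_x\,dg_y-g_y\,dg_x)=\frac12\int_0^{2\pi}\gamma^2\chi'\,d\theta .
\]
By the Cauchy--Riemann equations, $\chi'$ is the radial derivative of $\log(r|f'|)$ at $r=1$. Combining \eqref{Wx}--\eqref{CS} we find
\[
\partial_x^2R_0(p)\geq\frac2A\big((1+B)^2-B\big)+\int_0^{2\pi}\gamma^2\chi'\,d\theta ,
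\]
and $(1+B)^2-B=(B+\frac12)^2+\frac34$.
\end{proof}

We now turn to convex domains in arbitrary dimension. Put $Q_D(\varphi)=\int_D(|\nabla\varphi|^2+\lambda\varphi^2)\,dx$. For $\mu\in L^2(D)$, with $\int\mu=0$ if $\lambda=0$, the \textit{Green energy} of $\mu$ is
\begin{equation}\label{energy}
\begin{split}
E_\lambda(D,\mu)&=\iint G_\lambda(x,y)\mu(x)\mu(y)\,dx\,dy\\
&=\sup_{\varphi\in H^1(D)}\Big\{2\int\mu\varphi\,dx-Q_D(\varphi)\Big\}.
\end{split}
\end{equation}
The supremum is attained at the potential $u=G_\lambda\mu$. It does not change if $\varphi$ is restricted to $C_c^\infty(\R^n)$, because $D$ is a Lipschitz domain.

\begin{thm}\label{BM}
Let $D_0,D_1\subset\R^n$ be bounded convex domains, and put $D_t=(1-t)D_0+tD_1$ for $0\leq t\leq1$. Let $\lambda\geq0$, and let $\mu\in L^2(\R^n)$ vanish outside $D_0\cap D_1$, with $\int\mu=0$ if $\lambda=0$. Then
\[
E_\lambda(D_t,\mu)\leq E_\lambda(D_0,\mu)^{1-t}E_\lambda(D_1,\mu)^t .
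\]
\end{thm}

\begin{remark}
If $\int\mu=1$, then $\lambda E_\lambda(D,\mu)\to1/|D|$ as $\lambda\to0$. So Theorem \ref{BM} contains the Brunn--Minkowski inequality $|D_t|\geq|D_0|^{1-t}|D_1|^t$ for convex domains. Its proof follows the proof of Pr\'ekopa's theorem by Brascamp and Lieb \cite{BL} and the proof of the plurisubharmonic variation of Bergman kernels by Berndtsson \cite{Be}. Closed $1$-forms play the role that constants and holomorphic functions play there.
\end{remark}

We first replace the domains by smooth weights. Let $\lambda>0$. Let $V(t,x)$ be a smooth convex function on $\R\times\R^n$ whose derivatives of every positive order are bounded, and put
\[
\rho_t=e^{-V(t,\cdot)},\qquad \rho=\rho_0,\qquad a=\partial_tV(0,\cdot),\qquad b=\partial_t^2V(0,\cdot).
\]
Let $Q_t(\varphi)=\int(|\nabla\varphi|^2+\lambda\varphi^2)\rho_t\,dx$ and $Q=Q_0$, and let $H^1(\rho)$ be the Hilbert space of $\varphi\in H^1_{\rm loc}(\R^n)$ with $Q(\varphi)<\infty$. Below, subscripts $i,k$ on $V$ and $a$ denote space derivatives at $t=0$.

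Next we remove the killing. Let $\ell=\pi/(2\sqrt\lambda)$, and consider an auxiliary Brownian coordinate $x_0\in(0,\ell)$, killed at $0$ and reflected at $\ell$. When started with density proportional to $\sin(\sqrt\lambda x_0)$, it has an exponential lifetime of rate $\lambda$. Reflecting the interval in its endpoints produces a circle $\mathbb T$ of length $4\ell$, on which killing is replaced by antisymmetry. The weight does not depend on $x_0$, so it remains log-concave.

Accordingly we work on $\mathbb T\times\R^n$ with the measure $dm=(2\ell)^{-1}\rho(x)\,dx_0\,dx$. For $\varphi\in H^1(\rho)$ put $\widehat\varphi=\varphi(x)\sin(\sqrt\lambda x_0)$. Then
\[
\|d\widehat\varphi\|^2=Q(\varphi),
\]
where all norms and inner products of forms are taken in $L^2(m)$. Let $\F^q$ be the space of square integrable $q$-forms in which the coefficient of $dx_I$ is a function of $x$ multiplied by $\cos(\sqrt\lambda x_0)$ if $0\in I$, and by $\sin(\sqrt\lambda x_0)$ otherwise. The exterior derivative $d$ and its formal adjoint $d^*$ preserve this type of dependence on $x_0$.

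The closed forms in $\F^1$ are exactly the forms $d\widehat\varphi$ with $\varphi\in H^1(\rho)$. Indeed, suppose that
\[
\beta_0(x)\cos(\sqrt\lambda x_0)\,dx_0+\sum_{i\geq1}\beta_i(x)\sin(\sqrt\lambda x_0)\,dx_i
\]
is closed. Then $\partial_i\beta_0=\sqrt\lambda\,\beta_i$, and we may take $\varphi=\beta_0/\sqrt\lambda$. Let $\Pi$ be the orthogonal projection of $\F^1$ onto the orthogonal complement of the closed forms. The next lemma is a version of H\"ormander's estimate \cite{Ho}.

\begin{lemma}\label{horm}
Let $\alpha\in\F^1$ be closed, and let $\sigma\in\F^1$ satisfy $d\sigma\in\F^2$. Then
\[
\|\Pi(a\alpha+\sigma)\|^2\leq\int b|\alpha|^2\,dm+\frac1\lambda\|d\sigma\|^2 .
\]
\end{lemma}

\begin{proof}
Indices run from $0$ to $n$. Write a $2$-form as $\psi=\sum_{i<j}\psi_{ij}\,dx_i\wedge dx_j$ with $\psi_{ji}=-\psi_{ij}$. Then $(d^*\psi)_j=\sum_i\partial_i^*\psi_{ij}$, where $\partial_i^*=-\partial_i+V_i$. Put
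\[
\mathcal V(\psi)=\int\sum_{i,j,k}V_{ik}\psi_{ij}\psi_{kj}\,dm\geq0 .
\]
Let $\psi\in\F^2$ be smooth with compact support. Since $[\partial_k,\partial_i^*]=V_{ik}$,
\[
\|d^*\psi\|^2=\mathcal V(\psi)+\int\sum_{i,j,k}\partial_k\psi_{ij}\,\partial_i\psi_{kj}\,dm,
\]
while pointwise
\[
|d\psi|^2=\sum_{i<j}|\nabla\psi_{ij}|^2-\sum_{i,j,k}\partial_k\psi_{ij}\,\partial_i\psi_{kj}.
\]
Adding these and using $\|\partial_0\psi_{ij}\|^2=\lambda\|\psi_{ij}\|^2$, we get
\begin{equation}\label{bochner}
\|d\psi\|^2+\|d^*\psi\|^2\geq\mathcal V(\psi)+\lambda\|\psi\|^2 .
\end{equation}
The functions $V_i$ and $V_{ik}$ are bounded. Hence cutting off and mollifying in $x$ extends \eqref{bochner} to all $\psi\in\F^2$ for which the distributions $d\psi$ and $d^*\psi$ are square integrable.

The form $F=d(a\alpha+\sigma)=da\wedge\alpha+d\sigma$ is closed and belongs to $\F^2$. Let $\psi\in\F^2$ be smooth with compact support, and let $\psi'$ be its orthogonal projection onto the closed forms in $\F^2$. Then $\psi-\psi'$ is orthogonal to the differentials of test forms, so $d^*\psi'=d^*\psi$. Also $\langle F,\psi\rangle=\langle F,\psi'\rangle$.

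The convexity of $V$ in $(t,x)$ gives $(\sum_ia_i\xi_i)^2\leq b\sum_{i,k}V_{ik}\xi_i\xi_k$ for every vector $\xi$. We apply this with $\xi_i=\psi'_{ij}$ for each $j$, and then use the Cauchy--Schwarz inequality. With $M=\int b|\alpha|^2dm$, the result is
\[
|\langle da\wedge\alpha,\psi'\rangle|=\Big|\int\sum_{i,j}a_i\alpha_j\psi'_{ij}\,dm\Big|\leq M^{1/2}\,\mathcal V(\psi')^{1/2}.
\]
Together with \eqref{bochner} for $\psi'$, this yields
\[
|\langle F,\psi\rangle|\leq M^{1/2}\mathcal V(\psi')^{1/2}+\|d\sigma\|\,\|\psi'\|
\leq\big(M+\lambda^{-1}\|d\sigma\|^2\big)^{1/2}\|d^*\psi\| .
\]
By the Riesz representation theorem there is $\tau\in\F^1$ with $\|\tau\|^2\leq M+\lambda^{-1}\|d\sigma\|^2$ and $\langle\tau,d^*\psi\rangle=\langle F,\psi\rangle$ for all such $\psi$. This means that $d\tau=F$. So $a\alpha+\sigma-\tau$ is closed, and $\Pi(a\alpha+\sigma)=\Pi\tau$.
\end{proof}

Fix $\mu\in L^2(\R^n)$, nonzero and with compact support, and define
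\[
E(t)=\sup_{\varphi\in H^1(\rho)}\Big\{2\int\mu\varphi\,dx-Q_t(\varphi)\Big\}>0 .
\]
Since the derivatives of $V$ are bounded, the $Q_t$ form a smooth family of equivalent inner products on $H^1(\rho)$. Hence $E$ is smooth. Let $u$ be the maximizer at $t=0$. Then $Q(u,\varphi)=\int\mu\varphi\,dx$ for all $\varphi\in H^1(\rho)$, and $E(0)=Q(u)$.

\begin{proposition}\label{second}
The function $\log E$ is convex. Moreover, for every $\varphi\in C_c^\infty(\R^n)$,
\begin{equation}\label{gain}
E''(0)\geq2\lambda\int a\,u\,\varphi\,\rho\,dx-Q(\varphi).
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=d\widehat u$ and $M=\int b|\alpha|^2dm$, and decompose
\[
a\alpha=d\widehat Z+\beta,\qquad \beta=\Pi(a\alpha),\quad Z\in H^1(\rho).
\]
By orthogonality,
\[
\langle a\alpha,\alpha\rangle=Q(Z,u),\qquad\langle a\alpha,d\widehat Z\rangle=Q(Z),\qquad\|a\alpha\|^2=Q(Z)+\|\beta\|^2 .
\]
We use $u+tZ$ as a test function for $E(t)$. Uniformly in $x$ we have $\rho_t/\rho=1-ta+\frac12t^2(a^2-b)+O(t^3)$, so
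\begin{align*}
E(t)&\geq E(0)+t\langle a\alpha,\alpha\rangle
+t^2\Big(2\langle a\alpha,d\widehat Z\rangle-Q(Z)-\tfrac12\|a\alpha\|^2+\tfrac12M\Big)+O(t^3)\\
&=E(0)+tQ(Z,u)+\tfrac12t^2\big(Q(Z)+M-\|\beta\|^2\big)+O(t^3).
\end{align*}
It follows that
\begin{equation}\label{Epp}
E'(0)=Q(Z,u),\qquad E''(0)\geq Q(Z)+M-\|\beta\|^2 .
\end{equation}
Lemma \ref{horm} with $\sigma=0$ gives $\|\beta\|^2\leq M$. Hence $E(0)E''(0)\geq Q(u)Q(Z)\geq E'(0)^2$. The same argument applies at every $t$, so $\log E$ is convex.

For \eqref{gain} take $\sigma=\sqrt\lambda\,\varphi(x)\cos(\sqrt\lambda x_0)\,dx_0$. Then
\[
\|\sigma\|^2+\lambda^{-1}\|d\sigma\|^2=Q(\varphi),\qquad\langle a\alpha,\sigma\rangle=\lambda\int a\,u\,\varphi\,\rho\,dx .
\]
By Lemma \ref{horm},
\[
\|\beta\|^2+2\langle\beta,\sigma\rangle\leq\|\beta+\Pi\sigma\|^2\leq M+\lambda^{-1}\|d\sigma\|^2 .
\]
We also have $Q(Z)\geq2\langle d\widehat Z,\sigma\rangle-\|\sigma\|^2$. Inserting these two inequalities in \eqref{Epp} gives $E''(0)\geq2\langle a\alpha,\sigma\rangle-Q(\varphi)$, which is \eqref{gain}.
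\end{proof}

The passage from weights to domains is provided by the following lemma.

\begin{lemma}\label{limit}
Let $\lambda>0$, and let $\mu\in L^2(\R^n)$ vanish outside $D$. Let $\rho_k$ be positive, continuous and uniformly bounded functions on $\R^n$ such that $\rho_k\to1_D$ almost everywhere and $\inf_D\rho_k\to1$. Denote by $Q_k$, $E_k$ and $u_k$ the quadratic form, the energy and the maximizer for the weight $\rho_k$, and let $u=G_\lambda\mu$. Then $E_k\to E_\lambda(D,\mu)$. Moreover, for $\varphi\in C_c^\infty(\R^n)$ and any unit vector $e$,
\[
\int\partial_e(u_k\varphi)\,\rho_k\,dx\to\int_D\partial_e(u\varphi)\,dx .
\]
\end{lemma}

\begin{proof}
Since $Q_k\geq(\inf_D\rho_k)\,Q_D$, we have $\limsup E_k\leq E_\lambda(D,\mu)$. For $v\in C_c^\infty(\R^n)$ we have $Q_k(v)\to Q_D(v)$, which gives the opposite inequality for the lower limit. For such $v$ it follows that
\[
Q_k(u_k-v)=E_k-2\int\mu v\,dx+Q_k(v)\to Q_D(u-v),
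\]
and the right side can be made arbitrarily small. The last assertion holds with $v$ in place of both $u_k$ and $u$. The errors made in this replacement are at most a fixed multiple of $Q_k(u_k-v)^{1/2}+Q_D(u-v)^{1/2}$, so it holds as stated.
\end{proof}

For a compact convex set $K$ in a Euclidean space, define
\begin{equation}\label{Vk}
V^{(k)}=k\,\dist(\cdot,K)*\eta_k ,
\end{equation}
where $\eta_k$ is a smooth probability density supported in the ball of radius $k^{-2}$ about the origin. This function is smooth and convex, its derivatives of every positive order are bounded, and it differs from $k\dist(\cdot,K)$ by at most $1/k$.

\begin{proof}[Proof of Theorem \ref{BM}]
We may assume that $\mu\neq0$. Let $\lambda>0$, and use \eqref{Vk} with the compact convex set $K=\{(t,x):0\leq t\leq1,\ x\in\overline{D_t}\}$. For each $t\in[0,1]$ we have $D_0\cap D_1\subset D_t$, and the weights $\exp(-V^{(k)}(t,\cdot))$ satisfy the hypotheses of Lemma \ref{limit} for $D_t$. By Proposition \ref{second}, $\log E_\lambda(D_t,\mu)$ is therefore a pointwise limit of convex functions of $t$. If $\int\mu=0$, the eigenfunction expansion shows that $E_\lambda(D_t,\mu)\to E_0(D_t,\mu)$ as $\lambda\to0$. This gives the remaining case.
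\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{unique}}

We divide the proof of Theorem \ref{main} into three cases.
\bigskip

\noindent\textit{Case 1. Suppose $n=2$ and $\lambda=0$.}
\bigskip

Let $f$ map $U$ conformally onto $D$. Since $D$ is convex,
\begin{equation}\label{radial}
\frac{\partial}{\partial r}\log\big(r|f'(re^{i\theta})|\big)=\frac1r\,\Re\Big(1+\zeta\frac{f''(\zeta)}{f'(\zeta)}\Big)>0,\qquad\zeta=re^{i\theta},\ 0<r<1;
\end{equation}
see \cite{Du} and \cite[Section 2]{BPP}. For $0<s<1$ consider the scaled map $f_s(\zeta)=f(s\zeta)$, and let $A_s$, $\Phi_s$ and $R^{(s)}$ be the area, the function $\Phi$ and the Robin function belonging to $f_s(U)$. By \eqref{radial}, the integral in Proposition \ref{identity} is nonnegative for $f_s$. Hence $R^{(s)}(z)-3|z|^2/(4A_s)$ is convex on every disk contained in $f_s(U)$.

As $s\to1$, we have $A_s\to A$. The probability densities $|f_s'|^2/A_s$ converge to $|f'|^2/A$ locally uniformly, and hence also in $L^1(U)$. Thus $\Phi_s\to\Phi$ locally uniformly. By \eqref{Rdisk}, $R^{(s)}\to R_0$ locally uniformly in $D$, up to additive constants. So $R_0(z)-3|z|^2/(4A)$ is convex, which is \eqref{plane}.

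To show that the constant is sharp, let $0<\delta<1/4$ and define $f$ by $f(0)=0$ and
\[
f'(\zeta)=(1-\zeta^2)^{\delta-1}(1+\zeta^2)^{-\delta}=\sum_{k\geq0}b_k\zeta^{2k}.
\]
Here $b_0=1$ and $b_1=1-2\delta$. By the Schwarz--Christoffel formula, $D$ is a rhombus with angle $\pi\delta$ at its two real vertices. Its vertical half-diagonal is
\[
w=\int_0^1(1+y^2)^{\delta-1}(1-y^2)^{-\delta}\,dy\to\frac\pi4\qquad(\delta\to0),
\]
and $A=2w^2\cot(\pi\delta/2)$. Therefore $S=A/\pi=\sum b_k^2/(2k+1)$ satisfies $\delta S\to1/4$.

We compute the terms of second order in \eqref{Rdisk} from \eqref{series}. To justify this, apply \eqref{series} to $f_s$ and let $s\to1$. The harmonic functions $4A_s\Phi_s-|f_s|^2$ converge locally uniformly, and the series for their second order coefficients converge absolutely because $S<\infty$. Since $f(x)=x+O(x^3)$, we obtain
\[
A\,\partial_x^2R_0(0)=S(1+b_1)+1-\sum_{k\geq0}b_kb_{k+1}\Big(\frac1{2k+1}+\frac1{2k+3}\Big).
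\]
With $c_k=b_{k+1}-b_k$, this can be rearranged as
\[
A\,\partial_x^2R_0(0)=2-2\delta S+\sum_{k\geq0}\Big(\frac{c_k^2}{2k+3}-\frac{2b_kc_k}{(2k+1)(2k+3)}\Big).
\]
Now $\sum c_k\xi^{k+1}=\big(\frac{1-\xi}{1+\xi}\big)^\delta-1$. By Parseval's identity and dominated convergence, $\kappa=(\sum c_k^2)^{1/2}\to0$ as $\delta\to0$. Since $|c_k|\leq\kappa$ and $|b_k|\leq1+\kappa\sqrt k$, the last sum tends to zero. Hence $A\,\partial_x^2R_0(0)\to3/2$.
\bigskip

\noindent\textit{Case 2. Suppose $n\geq2$ and $\lambda>0$.}
\bigskip

Let $\mu$ be a smooth radial probability density supported in $B(0,\varepsilon)$. For $p\in D$ with $\dist(p,\partial D)>\varepsilon$, put $\mu_p=\mu(\cdot-p)$ and $u_p=G_\lambda\mu_p$. By the mean value property there is a constant $\kappa_\lambda>0$ such that $\int h\mu_p\,dx=\kappa_\lambda h(p)$ for every solution of $\Delta h=\lambda h$ near $\overline{B(p,\varepsilon)}$. Applying this to $H_\lambda$ in both variables, we get
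\begin{equation}\label{mean}
E_\lambda(D,\mu_p)=\iint\Gamma_\lambda(x-y)\mu(x)\mu(y)\,dx\,dy+\kappa_\lambda^2R_\lambda(p).
\end{equation}

Use \eqref{Vk} with $K=\overline D$, and put $\rho_k=\exp(-V^{(k)})$. Let $E_k(p)$ and $u_{k,p}$ be the energy and the maximizer for the charge $\mu_p$ and the weight $\rho_k$. Moving the charge is the same as moving the weight in the opposite direction. So we may apply \eqref{gain} to the charge $\mu$ and the convex function $V(t,x)=V^{(k)}(x+p+te)$. After translating back and integrating by parts, this gives
\[
\partial_e^2E_k(p)\geq2\lambda\int\partial_e(u_{k,p}\,\varphi)\,\rho_k\,dx-Q_k(\varphi),\qquad\varphi\in C_c^\infty(\R^n).
\]
The numbers $E_k(p)=Q_k(u_{k,p})$ are bounded uniformly in $k$ and $p$, since $\rho_k\geq e^{-1}$ on $D$. By Lemma \ref{limit} and dominated convergence,
\begin{equation}\label{lower}
\partial_e^2E_\lambda(D,\mu_p)\geq2\lambda\int_D\partial_e(u_p\varphi)\,dx-Q_D(\varphi)
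\end{equation}
in the sense of distributions in $p$. Both sides are continuous in $p$, so \eqref{lower} holds pointwise.

We claim that the trace of $u_p$ on $\partial D$ is positive. Let $v=\Gamma_\lambda*\mu_p$. Outside $B(p,\varepsilon)$ this function equals $\kappa_\lambda\Gamma_\lambda(x-p)$, which is positive and decreases along rays from $p$. As $D$ is convex, $\partial_\nn v\leq0$ almost everywhere on $\partial D$. Hence, for nonnegative $\varphi\in H^1(D)$,
\[
Q_D(u_p-v,\varphi)=-\int_{\partial D}\varphi\,\partial_\nn v\,dS\geq0 .
\]
Taking $\varphi=(v-u_p)^+$ shows that $u_p\geq v$, and the claim follows.

The integral in \eqref{lower} equals $\int_{\partial D}(e\cdot\nn)\,u_p\varphi\,dS$. Since $e\cdot\nn\neq0$ on a set of positive surface measure, we can choose $\varphi$ so that this integral is positive. After $\varphi$ is multiplied by a small positive constant, the whole right side of \eqref{lower} is positive. By \eqref{mean}, $\partial_e^2R_\lambda(p)>0$. Since $\varepsilon$ is arbitrary, this holds for every $p\in D$.
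\bigskip

\noindent\textit{Case 3. Suppose $n\geq2$ and $\lambda=0$.}
\bigskip

We let $\lambda\to0$ in \eqref{lower}, with $\varphi(x)=x\cdot e/|D|$ on $D$. By the eigenfunction expansion, the operators with kernels $G_\lambda-1/(\lambda|D|)$ converge to $G_0$ in the norm of operators from $L^2(D)$ to $H^1(D)$. In particular $\lambda u_p\to1/|D|$ in $H^1(D)$, and the right side of \eqref{lower} tends to $2/|D|-1/|D|=1/|D|$. As $\mu$ is smooth, the left side tends to
\[
\partial_e^2\iint G_0(x,y)\mu_p(x)\mu_p(y)\,dx\,dy .
\]
The function $H_0(x,y)-(|x|^2+|y|^2)/(2n|D|)$ is harmonic in each variable. So the double integral differs from $R_0(p)$ by a constant independent of $p$. This proves \eqref{alln} and completes the proof of Theorem \ref{main}.
\qed
\bigskip

We now prove Corollary \ref{unique}. Fix $p\in D$. Let $L$ be the supporting hyperplane of $D$ at a boundary point nearest to $p$, and let $*$ denote reflection in $L$. Then $|p-p^*|=2\dist(p,\partial D)$. With $\mu_p$ as above, put $q=\mu_p$ if $\lambda>0$ and $q=\mu_p-1_D/|D|$ if $\lambda=0$. In both cases $E_\lambda(D,q)=\iint G_\lambda\mu_p\mu_p$.

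The potential $v=\Gamma_\lambda*(q+q^*)$ is symmetric with respect to $L$, and
\[
\int_{\R^n}(|\nabla v|^2+\lambda v^2)\,dx=2\int qv\,dx .
\]
For $\lambda=0$, the integration by parts is justified by $\int q=0$. Since $D$ lies on one side of $L$, we have $Q_D(v)\leq\int qv\,dx$. Using $v$ as a test function in \eqref{energy} gives $E_\lambda(D,q)\geq\int qv\,dx$. We subtract $\iint\Gamma_\lambda(x-y)\mu_p(x)\mu_p(y)\,dx\,dy$ from both sides and let $\varepsilon\to0$, obtaining
\[
R_\lambda(p)\geq\Gamma_\lambda(p-p^*)-C .
\]
Here $C=0$ if $\lambda>0$. If $\lambda=0$, then $C$ accounts for the terms containing $1_D$, and it depends only on $D$ because $\Gamma_0*1_D$ is locally bounded.

Thus $R_\lambda\to+\infty$ at $\partial D$, and $R_\lambda$ attains its minimum in $D$. By Theorem \ref{main} this minimum is nondegenerate, and since $D$ is convex there is no other critical point.
\qed
\bigskip

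We close with a few comments on the scope of these results. The exponential time in the definition of $G_\lambda$ cannot be replaced by a fixed time. On the unit cube, the diagonal of the Neumann heat kernel is
\[
1+2e^{-\pi^2t}\sum_{i=1}^n\cos^2(\pi x_i)+O(e^{-2\pi^2t}),
\]
which is not convex in $x$ when $t$ is large.

Two questions are not settled here. The first is the best constant in \eqref{alln} for $n\geq3$. A formal computation on thin double cones suggests that it is $(n+1)/n$, in agreement with \eqref{plane}, but we have not proved this. The second concerns traps of fixed size. Corollary \ref{unique} describes the term of the mean capture time that selects the position of the trap as $\varepsilon\to0$. It would be interesting to know whether, in a convex domain, the mean time to reach $B(p,\varepsilon)$ has a unique minimizer $p$ for each fixed admissible $\varepsilon$.

\end{document}
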